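\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\Ad}{\mathfrak{A}_d}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
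\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}

\title{Superelliptic curves with maximal Galois image at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r$ be an odd prime and $d\geq4$. We give conditions on a monic polynomial $f$ of degree $d$ over $\ZZ[\zeta_r]$ under which the $\ell$-adic Galois image of the jacobian of $y^r=f(x)$ is as large as possible for every prime $\ell$, and we determine this image.

For $d>r$ the conditions are finitely many congruences. For $d\leq r$ we add a condition on the discriminant, which infinitely many $f$ satisfy. This removes the class number, Goldbach and divisibility hypotheses from a theorem of Goodman, as well as its set of exceptional primes. The main tool is wild inertia at $r$.
\end{abstract}

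\tableofcontents

\section{Introduction}

Let $r$ be an odd prime, $\zeta$ a primitive $r$-th root of unity, $K=\QQ(\zeta)$ and $\OO=\ZZ[\zeta]$. We consider the action of $G_K$ on the torsion of the jacobian $J$ of a curve
\[C\colon y^r=f(x),\qquad f\in\OO[x]\text{ monic and squarefree of degree }d.\]
Our aim is to force the image to be maximal at all primes at once. For example, this happens for the genus $406$ curve $y^{29}=f(x)$ whenever $f$ is monic of degree $30$ and
\begin{equation}\label{eq:example}
\begin{aligned}
f&\equiv x^{30}+2\cdot58^{31}x^{15}+30\cdot58^{60}x&&\bmod 29^{91},\\
f&\equiv x^{30}+px+p&&\bmod p^2\quad\text{for }p=3,5,\\
f&\equiv (x^k-p)(x^{30-k}-1)&&\bmod p^2\quad\text{for }(p,k)=(7,4),(11,2),(13,2),\\
f&\equiv (x^{29}-p)(x-1)&&\bmod p^2\quad\text{for }p=17,19,\\
f&\equiv x^{30}-23&&\bmod 23^2.
\end{aligned}
\end{equation}

For hyperelliptic curves, Anni and Dokchitser \cite{AD} obtained maximal mod $\ell$ images by prescribing inertia groups, under a Goldbach-type hypothesis on the degree. When $r$ is odd, Galois commutes with the action of $\OO$ and the expected image is smaller. Put
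\[n=d-1\ \text{ if } r\nmid d,\qquad n=d-2\ \text{ if } r\mid d,\]
and for $\ell\ne r$ let $i$ be the order of $\ell$ modulo $r$. Following Goodman \cite{Goo}, the image of $G_K$ in $\Aut(J[\ell])$ is called \emph{large} if it contains
\[\SL_n(\ell^i)^{(r-1)/2i}\quad(i\text{ odd}),\qquad \SU_n(\ell^{i/2})^{(r-1)/i}\quad(i\text{ even}).\]

Goodman's main theorem, which is the closest earlier result, gives local conditions on $f$ that make the image large outside a finite set of $\ell$. It requires that $d\ge12$, that $2r\mid d$, and that there be primes $q_1<q_2<q_3<d$ with $d=q_1+q_2$. For $r>23$ it also requires that $d-1$ be prime and that $K$ have odd class number (for $r=31$ one may assume GRH instead). Conditions are imposed at every prime dividing the discriminant of $f$. The exceptional set contains the auxiliary primes and all $\ell\le n/2$.

Since then, Garnek \cite{Gar} has described the image at $\ell=r$, up to its determinant, when $r\nmid d$. The geometric monodromy of families of cyclic covers, computed for $r=3$ by Achter and Pries \cite{AP}, has been determined in great generality by Rains \cite{Rai}; see also Nesterov \cite{Nes}. Hilbert irreducibility then gives curves with large image at any finite set of primes, but no conditions on $f$ that work for all primes.

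We prove the following. The groups $\cS_\ell$ are the special unitary groups of the Tate modules $T_\ell$, with a modification at $\ell=r$ described in \S\ref{sec:reps}.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $r$ be an odd prime and $d\ge4$. There are an integer $M\geq1$ and a monic $f_*\in\ZZ[x]$ of degree $d$ with the following property. Let $f\in\OO[x]$ be monic of degree $d$ with $f\equiv f_*\bmod M$. If $d\le r$, assume also
\begin{itemize}
\item[\rm(H)] for every prime $\p\nmid M$ of $K$, the reduction of $f$ modulo $\p$ has at least $d-1$ distinct roots, and $\p^r\nmid\disc f$.
\end{itemize}
Then
\begin{enumerate}
\item the image of $G_K$ in $\Aut(J[\ell])$ is large for every prime $\ell\ne r$;
\item the image of $G_K$ in $\prod_\ell\Aut(T_\ell)$ contains $\prod_\ell\cS_\ell$;
\item for every prime $\ell$, the image of $G_K$ in $\Aut(T_\ell)$ is the group $\cG_\ell$ of Definition \ref{def:G}.
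\end{enumerate}
\end{theorem}

The group $\cG_\ell$ is described by Jacobi sums. It contains the image for every $f$ of degree $d$, so (3) is best possible. For $d\ge10$ all the congruences are given by formulas. For $d\le9$ there may be one prime $\ell\le7$ which needs further congruences, and we obtain these from the theorems of Hilbert and Chebotarev. The coefficients of our curves are much larger than those of the examples in \cite{Goo}.

The range $d>r$, in which congruences alone suffice, contains all the degrees treated in \cite{Goo}. For $d\le r$, hypothesis (H) holds for infinitely many $f$ in the congruence class (Lemma \ref{lem:sieve}). It is used only to exclude monomial images, the analogue of normalisers of Cartan subgroups for elliptic curves. We do not know whether it can be dropped.

The main difference in method lies at the prime $r$. Goodman arranges good reduction there. We arrange that the stable reduction has one Artin--Schreier component for each of the $n$ critical points of a trinomial. Components of this kind are familiar from \cite{CM,LM}. Wild inertia acts on them through the Kummer characters of the critical values, and these characters stay distinct modulo every $\ell\neq r$. As a result the local representation has just two constituents, of coprime dimensions close to $n/2$. This replaces the Goldbach and class number hypotheses.

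Section \ref{sec:reps} fixes notation. Section \ref{sec:groups} reduces the problem to irreducibility and primitivity. Section \ref{sec:inertia} contains the local computations, which are applied in Section \ref{sec:image}. Section \ref{sec:det} treats the determinant. The last section proves the main theorem and gives examples.

\section{$\lambda$-adic representations}\label{sec:reps}

Throughout $d\ge4$. Thus $n\ge3$ and $r\nmid n+1$, and $C$ has genus $n(r-1)/2$. The automorphism $[\zeta]\colon(x,y)\mapsto(x,\zeta y)$ makes $T_\ell=T_\ell(J)$ a free module of rank $n$ over $\OO_\ell=\OO\otimes\ZZ_\ell$ \cite[Prop.~2.2.1]{Rib}.

Put $\vartheta=\zeta-\zeta^{-1}$. Since $\vartheta^{2-r}$ generates the inverse different of $K$, the Weil pairing is $\Tr(\vartheta^{2-r}\langle\,,\rangle)$ for a unique perfect hermitian form $\langle\,,\rangle$ on $T_\ell$. The group $G_K$ acts by similitudes, and the multiplier $\mu$ is the cyclotomic character. We write $G$ for the image of $G_K$ in $\prod_\ell\Aut(T_\ell)$, $G_\ell$ for its projections, and $H$ for the closed commutator subgroup of $G$.

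Let $\ell\ne r$. We put $\cS_\ell=\SU(T_\ell)$. This is a product of groups $\cS_\lambda$, indexed by the primes $\lambda\mid\ell$ of $K$ up to complex conjugation. Reduction maps $\cS_\lambda$ onto
\[\bar\cS_\lambda=\SL_n(q),\ q=\ell^i\quad(i\text{ odd}),\qquad \bar\cS_\lambda=\SU_n(q),\ q=\ell^{i/2}\quad(i\text{ even}).\]
As $q\equiv\pm1\bmod r$, we have $q\ne3$, and $q=2$ only for $r=3$. We write $\FF_\lambda=\OO/\lambda$ and
\[V=V_\lambda=J[\lambda]\otimes_{\FF_\lambda}\bar\FF_\ell .\]
This space has dimension $n$. Whenever $V$ appears, it is understood that $\ell\ne r$.

Let $\ell=r$. Consider the permutation module $\FF_r^d$ on the roots of $f$. The Galois module $\bar T=T_r/\vartheta T_r\cong J[1-\zeta]$ is the space of vectors with sum zero, taken modulo constants if $r\mid d$ \cite[\S6]{PS}. The symmetric group $\Sd$ acts faithfully on it, with determinant the sign. We let $\cS_r$ be the preimage of the alternating group $\Ad$ in $\SU(T_r)$. With these definitions, $H\le\prod_\ell\cS_\ell$.

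\begin{definition}
A \emph{reflection} of $T_\ell$ is an element $\tau=1-(1+\xi)E$, where $\xi\in\OO$ is a primitive $r$-th root of unity and $E$ is a self-adjoint idempotent of rank one. If $\ell=r$, we also require $\tau$ to act on $\bar T$ as a transposition.
\end{definition}

The eigenvalues of a reflection are $-\xi,1,\dots,1$.

\section{Group theory}\label{sec:groups}

\subsection{Imprimitive groups}

\begin{lemma}\label{lem:blocks}
Let $D\le\GL(V)$ be finite, with a normal $r$-subgroup $P$ such that $V|_P$ is multiplicity free. Suppose $V=A\oplus B$, where $A,B$ are irreducible $D$-modules of coprime dimensions $a,b$. If $D$ permutes the summands of a decomposition $V=W_1\oplus\dots\oplus W_k$ with all $\dim W_j=m$, then $k=1$ or $m=1$.
\end{lemma}

\begin{proof}
If $D$ is intransitive on the $W_j$, the sums over its orbits are $A$ and $B$, so $m$ divides $a$ and $b$. Assume then that $D$ is transitive. Every $P$-stable subspace $W$ equals $(W\cap A)\oplus(W\cap B)$. So if the $W_j$ are $P$-stable, then $k$ divides $a$ and $b$. This proves the lemma for decompositions into $P$-stable summands.

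In general, the same argument applied to the sums over the $P$-orbits shows that $P$ is transitive. Thus $k$ is a power of $r$. Suppose $k>1$. Then $r\mid a+b$, so $r\nmid ab$. The dimension of a constituent of $V|_P$ is a power of $r$ dividing $a$ or $b$, so it is $1$, and $P$ is abelian.

The stabiliser $P_0$ of $W_1$ in $P$ therefore stabilises every $W_j$, and is normal in $D$. Since $V|_P$ is induced from $W_1$ and is multiplicity free, $P_0$ has $m$ distinct eigenspaces in $V$, each of dimension $k$. They are $P$-stable and permuted by $D$. By the case already treated, $m=1$.
\end{proof}

A group is \emph{monomial} if it permutes the summands of a decomposition of $V$ into lines.

\begin{lemma}\label{lem:monomial}
Let $g$ belong to a monomial group. The size of each Jordan block of $g$ is a power of $\ell$. If $\ell$ is odd and $g$ permutes the lines by an odd permutation, then two eigenvalues of $g$ have ratio $-1$.
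\end{lemma}

\begin{proof}
On the span of a cycle of $e$ lines, the minimal and characteristic polynomials of $g$ both equal $x^e-c$ for some $c\neq0$. An odd permutation has a cycle of even length.
\end{proof}

\subsection{Groups containing a reflection}

A \emph{homology} is a diagonalisable element $g$ such that $g-1$ has rank one. We use the following classification.

\begin{theorem}[Wagner \cite{Wag}]\label{thm:wagner}
Let $\FF$ be a finite field and $n\ge3$. Let $R\le\GL_n(\FF)$ be generated by homologies of order greater than $2$, and be irreducible and primitive over $\bar\FF$. Then one of the following holds.
\begin{enumerate}
\item Up to conjugacy, the projective image of $R$ lies between $\PSL_n(q_0)$ and $\PGL_n(q_0)$, or between $\PSU_n(q_0^{1/2})$ and $\PGU_n(q_0^{1/2})$, for a subfield $\FF_{q_0}\subseteq\FF$.
\item $n\le4$, the characteristic is odd, and the generating homologies have order $3$.
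\end{enumerate}
\end{theorem}

The lifting step in the next proof follows Serre \cite[IV.3.4]{Ser}; see \cite[\S6]{Rai} for general results of this type.

\begin{proposition}\label{prop:lambda}
Suppose $G$ is irreducible and primitive on $V_\lambda$ and $G_\ell$ contains a reflection $\tau$. Then $H$ maps onto $\cS_\lambda$. Moreover, if $q>2$ then the only finite simple quotient of $\cS_\lambda$ is $\bar\cS_\lambda$ modulo its centre.
\end{proposition}

\begin{proof}
\emph{The image modulo $\lambda$.} In the image of $G$ in $\GL_n(\FF_\lambda)$, let $R$ be the normal subgroup generated by all homologies of order greater than $2$. It contains $\tau$, which has order $2r$ there if $\ell$ is odd, and order $r$ if $\ell=2$. By Clifford's theorem $V|_R$ is isotypic, and so it is irreducible because $\tau-1$ has rank one.

If a homology moves a summand of a decomposition that it preserves, it must swap two lines, and then it has order $2$. Hence $R$ is primitive. We are in case (1) of Theorem \ref{thm:wagner}, and $\FF_{q_0}=\FF_\lambda$ since $\FF_{q_0}$ contains the eigenvalue ratio $-\xi$.

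For $i$ odd, $q_0$ is not a square. For $i$ even, the projective image of $R$ lies in $\PGU_n(q)$. It follows that $[R,R]=\bar\cS_\lambda$ whenever this group is perfect. The only other case is $\SU_3(2)$. There $\tau$ lies outside $\PSU_3(2)$, so $R$ maps onto $\PGU_3(2)$, and $[R,R]=[\GU_3(2),\GU_3(2)]=\SU_3(2)$. Thus $H$ maps onto $\bar\cS_\lambda$.

\emph{Lifting.} Let $\mathfrak s$ be the Lie algebra $\mathfrak{sl}_n(q)$ or $\mathfrak{su}_n(q)$. Call its nilpotent elements of rank one \emph{root elements}. As $n\ge3$, they form a single orbit under $\bar\cS_\lambda$. They generate $\mathfrak s$ additively, since $\mathfrak s$ is the sum of the copies of $\mathfrak{sl}_2(q)\cong\mathfrak{su}_2(q)$ attached to the coordinate planes of an (orthonormal) basis.

Let $M_j$ be the set of $A\in\mathfrak s$ such that the image of $H$ contains an element $\equiv1+\ell^jA\bmod\ell^{j+1}$. It is an additive group stable under $\bar\cS_\lambda$. Taking $\ell$-th powers shows that a root element of $M_j$ lies in $M_{j+1}$. So it suffices to find one root element in $M_1$.

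Let $\ell$ be odd. Lift a root element to $N=w\otimes w^*$ with $w^*(w)=0$. Let $g=1+uN+\ell A$ be an element of the image of $H$ lifting $1+uN$, where $u\in\FF_q$. Put $\nu(g)=w^*(gw)/\ell\bmod\ell$. Then $\nu(gg')=\nu(g)+\nu(g')$ for such elements, and
\[g^\ell\equiv1+\ell\Bigl(u+\tbinom{\ell}{3}u^2\nu(g)\Bigr)N\bmod\ell^2.\]
This gives a root element unless $\ell=3$ and $\nu(g)=-1/u$ for all $u\ne0$. But $u\mapsto1/u$ is not additive when $q>3$.

Let $\ell=2$. Since $\tau^r=1-2E$, taking commutators gives $gEg^{-1}-E\in M_1$ for all $g\in\bar\cS_\lambda$. In the linear case write $E=e\otimes e^*$, and take $g$ fixing $e$ but not $e^*$. In the unitary case write $E=\langle\,\cdot\,,e\rangle e$ modulo $2$, and choose an isotropic vector $w\neq0$ orthogonal to $e$. The orthogonal projections $E_u$ onto $e+uw$, for $u\in\FF_{q^2}$, are conjugate to $E$. Hence $M_1$ contains
\[E_{u+1}+E_u+E_1+E_0=(u+\bar u)\langle\,\cdot\,,w\rangle w,\]
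which is a root element if $u\notin\FF_q$.

\emph{Quotients.} If $q>2$, then $\bar\cS_\lambda$ is quasisimple and a root element is a difference of two conjugate root elements. The argument with the $M_j$ then shows that $\cS_\lambda$ is topologically perfect. The last claim follows, as the kernel of reduction is pro-$\ell$.
\end{proof}

For $r\nmid d$ the next result is essentially due to Garnek \cite[Thm.~1.3]{Gar}. We include a proof that covers $r\mid d$ too.

\begin{proposition}\label{prop:r}
If $f$ has Galois group $\Sd$ over $K$ and $G_r$ contains a reflection $\tau$, then $H$ maps onto $\cS_r$.
\end{proposition}

\begin{proof}
Clearly $H$ maps onto $\Ad$. The form $\langle\,,\rangle$ induces a non-degenerate symmetric form on $\bar T$. Let $\mathfrak h$, $\mathfrak h_0$ and $\mathfrak k$ be the spaces of self-adjoint, traceless self-adjoint and skew-adjoint operators on $\bar T$. If $1+\vartheta^jA\in\SU(T_r)$, then $A$ reduces into $\mathfrak h_0$ for $j$ odd and into $\mathfrak k$ for $j$ even. We must show that the subspace $M_j$ of reductions coming from $H$ is all of $\mathfrak h_0$, respectively $\mathfrak k$.

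We have $\tau^2=1+(\xi^2-1)E$. The $G_r$-conjugates of $E$ reduce to the orthogonal projections $E_{\alpha\beta}$ onto the vectors $e_\alpha-e_\beta$, where the $e_\alpha$ are the standard basis of $\FF_r^d$. The squares of these vectors span $\mathrm{Sym}^2\bar T$, so the $E_{\alpha\beta}$ span $\mathfrak h$. Each has trace $1$, so their differences span $\mathfrak h_0$. Taking commutators with the conjugates of $\tau^2$ now gives $M_1=\mathfrak h_0$ and $M_{j+1}\supseteq[\mathfrak h,M_j]$. Finally $[\mathfrak h,\mathfrak h_0]=\mathfrak k$ and $[\mathfrak h,\mathfrak k]=\mathfrak h_0$, as one checks in an orthonormal basis over $\bar\FF_r$.
\end{proof}

\subsection{Products}

The use of a reflection to separate the primes above $\ell$ is taken from \cite[\S3]{Goo}.

\begin{theorem}\label{thm:product}
Suppose $f$ has Galois group $\Sd$ over $K$, every $G_\ell$ contains a reflection, and $G$ is irreducible and primitive on $V_\lambda$ for every $\lambda\nmid r$. Then $H=\prod_\ell\cS_\ell$.
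\end{theorem}

\begin{proof}
We show that $H$ maps onto every finite product of the factors $\cS_r$ and $\cS_\lambda$, adding one factor at a time. By Goursat's lemma, a step can fail only if the new factor and the previous product have a common finite simple quotient on which the two maps from $H$ agree.

Begin with $\cS_r$. Its simple quotients are $\Ad$ or cyclic of odd order. If $r=3$, add $\cS_2$ next. Its simple quotients are $\PSU_n(2)$ or of order $2$, so this step succeeds.

Every further factor $\cS_\lambda$ has $q>2$, so a common quotient would be the non-abelian group $\PSL_n(q)$ or $\PSU_n(q)$. It would then come from a single earlier factor. By the list of isomorphisms between simple groups \cite[\S2.9]{KL}, that factor is $\cS_{\lambda'}$ with $\lambda,\lambda'$ above the same $\ell$.

The image of $H$ in the product of the two simple groups is then the graph of an isomorphism. This isomorphism is composed of a field isomorphism $\FF_\lambda\to\FF_{\lambda'}$, a conjugation and possibly the inverse transpose \cite[Thm.~2.1.4]{KL}. A reflection $\tau\in G_\ell$ normalises the graph, so the same map sends $\tau\bmod\lambda$ to a scalar multiple of $\tau\bmod\lambda'$. The scalar is $1$ because $n\ge3$. So the field isomorphism sends $\xi$ to $\xi^{\pm1}$. This forces $\lambda'\in\{\lambda,\bar\lambda\}$, a contradiction.
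\end{proof}

\section{Controlling inertia groups}\label{sec:inertia}

Let $\p$ be a prime of $K$ above $p$, and normalise the valuation $v$ of $\bar K_\p$ by $v(p)=1$. By a \emph{component} of $C$ we mean an extension of $v$ to $\bar K_\p(C)$ whose residue field is the function field of a curve of positive genus. These are the components of positive genus of the stable reduction. We use the following standard fact; see \cite[\S9.2]{BLR} and \cite{DDM}.

\begin{lemma}\label{lem:components}
Suppose $C_1,\dots,C_m$ are distinct components whose genera add up to the genus of $C$. Then $J$ has potentially good reduction at $\p$. For $\ell\ne p$ we have $T_\ell=\bigoplus_jT_\ell(\mathrm{Jac}\,C_j)$, compatibly with the actions of $[\zeta]$ and of the decomposition group.
\end{lemma}

\subsection{Tame inertia}

Here $p\ne r$, and $\tau$ is an element of the inertia group at $\p$ which generates tame inertia. Suppose that $f(p^eX)=p^m\phi(X)$, where $e,m\in\ZZ_{(p)}$, $\phi$ is integral, and $\bar\phi$ is not an $r$-th power. Setting $y=p^{m/r}Y$ gives the reduction $Y^r=\bar\phi(X)$. On it $\tau$ scales $X$ and $Y$ by the roots of unity by which it scales $p^e$ and $p^{m/r}$.

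If $k$ is prime to $pr$, the Tate module of $Y^r=X^k-1$ is
\[\Lambda_k=\OO_\ell[z]/(1+z+\dots+z^{k-1}),\]
where $z$ is induced by scaling $X$ by a primitive $k$-th root of unity \cite{Pha}.

\begin{definition}
Let $2\le k\le d$, and let $p\ge5$ be prime to $rk$. We say $f$ satisfies $\mathrm T(p,k)$ if
\[f\equiv(x^k-p)h\bmod p^2\]
for a monic $h\in\ZZ[x]$ such that $xh$ is separable modulo $p$.
\end{definition}

For $k<d$, one of $h=x^{d-k}-1$ and $h=x^{d-k}+x+1$ always meets this requirement.

\begin{proposition}\label{prop:tame}
Suppose $f$ satisfies $\mathrm T(p,k)$ and $\ell\ne p$.
\begin{enumerate}
\item $\tau$ acts on the roots of $f$ as a $k$-cycle.
\item If $r\nmid k$, then $T_\ell\cong\Lambda_k\oplus\OO_\ell^{\,n+1-k}$ with $\tau$ acting as $\xi z\oplus1$, for a primitive $r$-th root of unity $\xi$. For $k=2$, $\tau$ is a reflection.
\item If $k=r<d$, then $\tau^r$ acts on $V$ as a transvection.
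\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $K_\p$, the polynomial $f$ is an Eisenstein polynomial of degree $k$ times a polynomial with separable reduction.

(2) Taking $(e,m)=(1/k,1)$ and $(0,0)$ gives the curves $Y^r=\bar h(0)(X^k-1)$ and $Y^r=X^k\bar h(X)$. Their genera are $(k-1)(r-1)/2$ and $(n+1-k)(r-1)/2$. Apply Lemma \ref{lem:components}.

(3) This is as in \cite[\S4]{Goo}. Adjoin $u=p^{1/r}$. The only singular point of the model $y^r=f(x)$, normalised at infinity, is $x=y=u=0$. Its tangent cone is the cone over the smooth curve $y^r=\bar h(0)(x^r-u^r)$. One blow-up gives a regular semistable model, with two components meeting in $r$ points that $[\zeta]$ permutes cyclically.

The homology of the dual graph is thus free of rank one over $\OO$, and the monodromy pairing on it has discriminant $r$. As $\ell\neq r$, the Picard--Lefschetz formula \cite[IX, \S\S9, 12]{SGA} shows that $\tau^r-1$ has square zero and rank one on $V$.
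\end{proof}

When $d\le r$, case (3) is unavailable and we use a chain of roots instead. Put $e_d=0$. For $j=d-1,\dots,4$ let $e_j-e_{j+1}$ be the least positive inverse of $j$ modulo $r$, and put $e_3=3e_4+1$. Set
\[m_3=e_3+\dots+e_d,\qquad m_j=je_j+e_{j+1}+\dots+e_d\quad(4\le j\le d).\]
Then $m_j\equiv d-j\bmod r$ for all $j$.

\begin{definition}
Let $d\le r$ and $p\nmid6r$. We say $f$ satisfies $\mathrm C(p)$ if
\[f\equiv(x^3-p^{e_3})\prod_{j=4}^d(x-p^{e_j})\bmod p^{m_3+1}.\]
\end{definition}

\begin{lemma}\label{lem:chain}
If $f$ satisfies $\mathrm C(p)$ and $\ell\ne p$, then $T_\ell\cong\Lambda_3\oplus\OO_\ell^{\,n-2}$, with $\tau$ acting as $\xi^{m_3}z\oplus\mathrm{diag}(\xi^{m_4},\dots,\xi^{m_{n+1}})$. The $n-1$ powers of $\xi$ occurring here are distinct.
\end{lemma}

\begin{proof}
The pair $(e,m)=(e_3/3,m_3)$ gives $Y^r=\pm(X^3-1)$, of genus $r-1$. For $4\le j\le n+1<r$, the pair $(e_j,m_j)$ gives $Y^r=\pm X^{j-1}(X-1)$, of genus $(r-1)/2$. Apply Lemma \ref{lem:components}.
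\end{proof}

\subsection{Wild inertia away from $r$}

The next lemma will be used both for $p\neq r$ and for $p=r$.

\begin{lemma}\label{lem:eis}
Let $F$ be the completed maximal unramified extension of $\QQ_p$. Let $k=k'p^e$ with $e\ge1$ and $p\nmid k'$. Let $u\in\OO_F[[x]]$ be such that $u(0)$ and $u'(0)$ are units. The solutions of $x^k=p\,u(x)$ with $v(x)>0$ are the roots of an Eisenstein polynomial of degree $k$.

If $c$ is one of them, the others are the elements $\eta c(1+z)$, where $\eta^{k'}=1$ and, for each $\eta$, $z$ runs over the roots of an Eisenstein polynomial over $F(c)$. This polynomial has degree $p^e-1$ if $\eta=1$, and degree $p^e$ otherwise.
\end{lemma}

\begin{proof}
The first claim is Weierstrass preparation. The other roots are $\omega c$, where
\[\frac{\omega^k-1}{\omega-1}-\frac{u(\omega c)-u(c)}{(\omega-1)u(c)}=0.\]
Substitute $\omega=\eta(1+z)$. The second term is $c$ times a unit power series in $z$. Modulo $c$, the first is a unit times $z^{p^e-1}$ if $\eta=1$, and a unit times $z^{p^e}$ otherwise. Its value at $z=0$ is $k$ or $0$, so the whole series has constant term of valuation $v(c)$. Apply Weierstrass preparation again.
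\end{proof}

\begin{definition}
Let $p\ne r$ be a prime dividing $k$, where $k\le d$. We say $f$ satisfies $\mathrm E(p,k)$ if
\[f\equiv(x^k+px+p)h\bmod p^2\]
for a monic $h\in\ZZ[x]$ with $p\nmid h(0)$. We write $k'$ for the prime-to-$p$ part of $k$.
\end{definition}

\begin{proposition}\label{prop:E}
If $f$ satisfies $\mathrm E(p,k)$ and $\ell\ne p$, then the $G_K$-module $V$ has a composition factor of dimension at least $k-k'$.
\end{proposition}

\begin{proof}
Let $I$ and $P$ be the inertia and wild inertia groups at $\p$. Lemma \ref{lem:eis} applies to the $k$ roots of $f$ of positive valuation, with $u\equiv-1-x\bmod p$. They fall into $k'$ clusters of size $p^e$, two roots being in the same cluster when their ratio reduces to $1$.

By the lemma, $I$ is transitive on these roots, the orbits of $P$ are the clusters, and the stabiliser in $I$ of a cluster is $2$-transitive on it. Moreover, the stabiliser in $P$ of a root fixes its cluster pointwise and is transitive on every other cluster.

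So $P$ acts on each cluster as a regular normal subgroup of a $2$-transitive group. Such a subgroup is elementary abelian, and its $p^e-1$ non-trivial characters are conjugate. Two clusters have no non-trivial character in common, because $P$ is transitive on their product. Hence the permutation representation on the roots contains $k-k'$ distinct non-trivial characters of $P$, all conjugate under $I$.

It remains to see that they occur in $V$, for then a composition factor containing one contains them all. The group $P$ acts on the Tate modules through a finite $p$-group. For $\sigma\in P$ and $\alpha\in\OO$, the operator $\alpha\sigma$ comes from an endomorphism of the semi-abelian reduction of $J$. So its $\ZZ_\ell$-linear trace is an integer independent of $\ell\neq p$ \cite[IX, 4.3]{SGA}. The $\OO_\ell$-linear trace of $\sigma$ is therefore an element of $K$ independent of $\ell$. At $\ell=r$ it is the Brauer character of $\bar T$, namely the number of roots fixed by $\sigma$ minus $d-n$. This proves the claim.
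\end{proof}

\subsection{Wild inertia at $r$}\label{ss:W}

Let $\{a,b\}=\{(n-j)/2,(n+j)/2\}$, where $j=1$ if $n$ is odd, $j=2$ if $4\mid n$, and $j=4$ otherwise. Then $a,b$ are positive and coprime, and $a+b=n$. Since $a\not\equiv b\bmod r$, we may order them so that $r\nmid a+1$.

Choose positive integers $s,t$ with $tb-sa=1$ and $s\ge2b$. Let $\gamma\in\ZZ$ be a primitive root modulo $r$, put $\varpi=-\gamma r$, and define
\[f_0=x^{n+1}-\frac{n+1}{a+1}\,\varpi^sx^{a+1}+(n+1)\varpi^{s+t}x\in\ZZ_{(r)}[x].\]

\begin{definition}
We say $f$ satisfies $\mathrm W$ if $f\equiv(x+1)^{d-n-1}f_0\bmod r^{s+2t+2}$.
\end{definition}

\begin{theorem}\label{thm:W}
Suppose $f$ satisfies $\mathrm W$. Let $D$ and $P$ be the decomposition and wild inertia groups at the prime of $K$ above $r$. For every $\lambda\nmid r$, the module $V_\lambda$ is a direct sum of two irreducible $D$-modules of dimensions $a$ and $b$, and its restriction to $P$ is multiplicity free.
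\end{theorem}

\begin{proof}
\emph{Step 1: the critical points.} We have $f_0'=(n+1)(x^n-\varpi^sx^a+\varpi^{s+t})$. For a root $c$ put $X=c^b/\varpi^s$ and $Y=\varpi^t/c^a$. Then
\begin{equation}\label{eq:XY}
X+Y=1,\qquad X^aY^b=\varpi,\qquad c=X^tY^s.
\end{equation}
By the Newton polygon there are $b$ \emph{outer} roots, with $v(c)=s/b$, $v(X)=0$ and $v(Y)=1/b$. There are $a$ \emph{inner} roots, with $v(c)=t/a>s/b$, $v(X)=1/a$ and $v(Y)=0$.

For an outer root, $\QQ_r(c)$ is totally ramified of degree $b$, and $Y^b=\varpi(1-Y)^{-a}$. So the norm of $-Y$ is congruent to $\gamma r$ modulo $r^2$. The norm group of $\QQ_r(\zeta)$ is generated by $r$ and $1+r\ZZ_r$. The two norm groups together generate $\QQ_r^*$, and so $\QQ_r(c)\cap\QQ_r(\zeta)=\QQ_r$. Thus the outer roots are distinct and $D$ permutes them transitively. The same holds for the inner roots.

Let $c'\ne c$ be a second outer root, with coordinates $X',Y'$. If $r\nmid b$, then $v(Y'/Y-1)=0$. If $r\mid b$, then $r\nmid a$, and Lemma \ref{lem:eis} gives
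\begin{equation}\label{eq:z}
Y'/Y=\eta(1+z),\qquad 0<v(z)\le\tfrac1{2b}.
\end{equation}
Here $\eta$ is a root of unity of order prime to $r$, and $z$ is a uniformiser of $\QQ_r^{\rm nr}(c,c')$. Since $Y'/Y=(c/c')^a$, in both cases $v(c'/c-1)\le1/6$. The inner roots behave in the same way, with $X,a$ in place of $Y,b$.

\emph{Step 2: the components.} We have $f_0(c(1+u))=(n+1)\varpi^sc^{a+1}\Phi(u)$, where
\[\Phi(u)=\frac{X(1+u)^{n+1}}{n+1}-\frac{(1+u)^{a+1}}{a+1}+Y(1+u)\]
has integral coefficients, and
\[\Phi(0)=\frac{(n+1)aY-bX}{(n+1)(a+1)},\qquad\Phi'(0)=0,\qquad\Phi''(0)=bX-aY.\]
The valuations $v(aY)$ and $v(bX)$ are different, and the smaller is at most $1/3$. For instance, at an outer root it is $0$ if $r\nmid b$ and $1/b$ if $r\mid b$. Hence
\[\Phi(u)/\Phi(0)=1+\beta_2u^2+\beta_3u^3+\cdots,\qquad v(\beta_2)=0,\quad v(\beta_j)\ge-\tfrac13.\]
Put $\pi=\zeta-1$ and choose $\rho$ with $\beta_2\rho^2=\pi^r$. Then $v(\rho)>1/2$ and $v(\pi^r)\le3/2$. Substituting $x=c(1+\rho U)$, we get
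\[f(x)=f_0(c)\bigl(1+\pi^rU^2+\text{terms of valuation}>v(\pi^r)\bigr).\]
For $f_0$ this follows from the bounds on the $\beta_j$. It persists for $f$ because $v(c)\ge2$ and $v(f_0(c))\le s+2t+\frac13$.

Now put $y=f_0(c)^{1/r}(1+\pi Z)$. As $r/\pi^{r-1}$ reduces to $-1$, the equation of $C$ reduces to
\[Z^r-Z=U^2,\]
which has genus $(r-1)/2$. By Step 1 the $n$ discs $v(x/c-1)\ge v(\rho)$ are disjoint. So we have $n$ distinct components, and Lemma \ref{lem:components} gives $V=\bigoplus_cV_c$. Here each $V_c$ is a line, and $\sigma V_c=V_{\sigma c}$ for $\sigma\in D$.

The stabiliser $P_c$ of $c$ in $P$ fixes $\rho$, since $r$ is odd. It therefore acts on the component through powers of $[\zeta]$, according to its action on $f_0(c)^{1/r}$. Up to an inversion independent of $c$, the character of $P_c$ on $V_c$ is the Kummer character $\kappa_c$ of $f_0(c)$.

\emph{Step 3: the characters are distinct.} Let $c\ne c'$ be both outer or both inner. We claim that $\kappa_c\ne\kappa_{c'}$ on $P_c\cap P_{c'}$. Equivalently, $w=f_0(c')/f_0(c)$ is not an $r$-th power in the maximal tame extension $L$ of $\QQ_r(c,c')$. We use the following observation: if $u$ is an $r$-th power in $L$ and $0<v(u-1)<v(\pi^r)$, then $v(u-1)\in r\,v(L^*)$.

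Write $\sim$ for equality up to a factor in $\QQ^*$ that does not depend on $c$. By \eqref{eq:XY},
\[f_0(c)\sim X^tY^{s-1}\bigl((n+1)aY-bX\bigr).\]

Suppose the roots are outer and $r\nmid b$. Then $v(L^*)=\ZZ_{(r)}$, and
\[f_0(c)^b\sim X^{a+1}\Bigl(X-\frac{(n+1)a}{b}Y\Bigr)^{b}=1-(n+1)(a+1)Y+\cdots\]
is an integral power series in $Y$ whose linear coefficient is a unit. So $v(w^b-1)=v(Y'-Y)=1/b$, which is not in $r\,v(L^*)$.

If the roots are inner and $r\nmid a$, the same argument applies to
\[f_0(c)^a\sim Y^{-a-1}\Bigl(Y-\frac{b}{(n+1)a}X\Bigr)^{a}=1+\frac{a+1}{n+1}X+\cdots.\]

Suppose the roots are outer and $r\mid b$. Then $r\nmid s$, and $f_0(c)\sim Y^s(1+\epsilon)$ with $v(\epsilon)\ge1/b$. By \eqref{eq:z} we have $v(\eta^{-s}w-1)=v(z)$, while $v(L^*)=v(z)\ZZ_{(r)}$. Since $\eta$ is an $r$-th power in $L$, $w$ is not.

If the roots are inner and $r\mid a$, then $f_0(c)\sim X^{t+1}(1+\epsilon)$ with $v(\epsilon)\ge1/a$. Here $b(t+1)\equiv1+b\equiv n+1\bmod r$, so $r\nmid t+1$, and we conclude in the same way.

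\emph{Step 4: conclusion.} Let $A$ and $B$ be the sums of the inner and of the outer lines. Since $\ell\ne r$, the $r$-th roots of unity are distinct modulo $\lambda$, and $P$ acts semisimply. By Step 3, a $P$-endomorphism of $B$ has no non-zero matrix entry from $V_c$ to $V_{c'}$ for $c\ne c'$. So it is diagonal, and constant along $P$-orbits.

It follows that the sums of the $V_c$ over the $P$-orbits are irreducible and pairwise non-isomorphic $P$-modules. As $D$ permutes them transitively, $B$ is irreducible. The same holds for $A$. If $A|_P$ and $B|_P$ had a constituent in common, they would have all constituents in common, which is impossible as $a\ne b$.
\end{proof}

\section{Image of inertia}\label{sec:image}

\subsection{Irreducibility}

Call a pair $(p,k)$ \emph{admissible} if $p\ne r$ is a prime dividing $k$, $k\le d$ and $k-k'>\max(a,b)$. If $d\le r$ we also require $p\ne3$.

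\begin{proposition}\label{prop:irred}
If $f$ satisfies $\mathrm W$ and $\mathrm E(p,k)$ for an admissible pair, then $V_\lambda$ is irreducible for all $\lambda\nmid rp$.
\end{proposition}

\begin{proof}
If $V$ were reducible, its composition factors would have dimensions $a$ and $b$ by Theorem \ref{thm:W}. This contradicts Proposition \ref{prop:E}.
\end{proof}

\begin{lemma}\label{lem:pairs}
There is always an admissible pair with $p\le7$. If $n\ge8$, there are two admissible pairs with different primes.
\end{lemma}

\begin{proof}
The following pairs have $k\le n+1$ and $k-k'>\max(a,b)$.
\[
\begin{array}{c|c|l}
n&\max(a,b)&(p,k)\\\hline
3&2&(2,4)\\
4&3&(5,5)\\
5&3&(3,6),\ (5,5)\\
6&5&(7,7)\\
7&4&(2,8),\ (7,7)\\
8,9&5&(2,8),\ (3,9),\ (7,7)\\
10&7&(3,9),\ (5,10),\ (11,11)\\
11,12,13&\le7&(2,12),\ (3,9),\ (5,10)\\
14,15,16&\le9&(3,15),\ (5,15),\ (7,14)\\
\ge17&\le\frac n2+2&(2,4\lfloor\frac{n+1}4\rfloor),\ (3,3\lfloor\frac{n+1}3\rfloor),\ (5,5\lfloor\frac{n+1}5\rfloor)
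\end{array}
\]
In the last row $k-k'$ is at least $\frac34(n-2)$, $\frac23(n-1)$ and $\frac45(n-3)$ respectively. At most one pair in each row is inadmissible: the one with $p=r$ if $d>r$, and the one with $p=3$ if $d\le r$. The single pairs for $n=3,4,6$ are admissible because $r\nmid n+1$.
\end{proof}

For $n\le7$ one prime $\ell$ may be left over. A standard specialisation argument deals with it.

\begin{lemma}\label{lem:hilbert}
Let $\ell\ne r$. There are a monic $f_1\in\ZZ[x]$ of degree $d$ and an integer $M_1$ prime to $\disc f_1$, such that $V_\lambda$ is irreducible for all $\lambda\mid\ell$ whenever $f\equiv f_1\bmod M_1$. One may take $M_1$ prime to any given non-zero integer.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the mod $\ell$ image for the generic monic polynomial over $K$. We first check the known fact (cf.\ \cite[\S2]{Rai}) that its geometric subgroup is irreducible on $V$. The computation in Proposition \ref{prop:tame}(2) is equally valid over $\mathbb C((u))$. The geometric subgroup is generated by loops around the discriminant hypersurface, which act as conjugate homologies. So it acts trivially on all composition factors but one. It also contains a scalar other than $1$, namely $\tau^{n+1}$ for $k=n+1$. Hence there is only one composition factor.

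By Hilbert irreducibility, some $f_1\in\ZZ[x]$ has image $\Gamma$. By Chebotarev, every conjugacy class of $\Gamma$ is the Frobenius class for $f_1$ at infinitely many primes not dividing $r\ell\disc f_1$. Choose one such prime for each class, and let $M_1$ be the product of the rational primes below them. If $f\equiv f_1\bmod M_1$, then the image for $f$ is a subgroup of $\Gamma$ meeting every conjugacy class, so it is $\Gamma$.
\end{proof}

\subsection{Primitivity}

\begin{proposition}\label{prop:prim}
Suppose $f$ satisfies $\mathrm W$ and $V$ is irreducible. Then $G$ is primitive or monomial on $V$. It is primitive in each of the following cases:
\begin{enumerate}
\item $\ell=2$ and $f$ satisfies some $\mathrm T(p,4)$;
\item $d>r$, $\ell$ is odd and $f$ satisfies some $\mathrm T(p,r)$ with $p\ne\ell$;
\item $d\le r$, $\ell=3$ and $f$ satisfies some $\mathrm C(p)$.
\end{enumerate}
\end{proposition}

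\begin{proof}
The first claim follows from Theorem \ref{thm:W} and Lemma \ref{lem:blocks}. In case (1), $\tau$ has a Jordan block of size $3$, since $1+z+z^2+z^3\equiv(z-1)^3\bmod2$. In case (2) there is a transvection. In case (3), $\tau$ has a Jordan block of size $2$, since $1+z+z^2\equiv(z-1)^2\bmod3$. In each case Lemma \ref{lem:monomial} shows that $G$ is not monomial.
\end{proof}

For the rest of this section $d\le r$, so $r\ge5$, and $\ell\ge5$. If $G$ is monomial on $V$, let $\varepsilon\colon G_K\to\{\pm1\}$ be the sign of the permutation of the lines. We shall bound the ramification of $\varepsilon$ and then force it to take an impossible value.

Call $\p\nmid 2r$ \emph{harmless} if inertia at $\p$ acts on the Tate modules away from $p$ through a tame group of order dividing $6r$, and no two eigenvalues of a generator have ratio $-1$. Eigenvalues here are those of the action on the full module of rank $n(r-1)$.

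\begin{lemma}\label{lem:harmless}
A prime $\p\nmid2r$ is harmless if it lies above a prime $p$ for which $\mathrm C(p)$ holds, or if $f$ has at least $d-1$ distinct roots modulo $\p$ and $\p^r\nmid\disc f$.
\end{lemma}

\begin{proof}
In the first case the generator has odd order $3r$. In the second, either the reduction is good, or Hensel's lemma gives $f=((x-\alpha)^2-\delta)h$ with $(x-\alpha)h$ separable modulo $\p$ and $0<v(\delta)<r$. The computation of Proposition \ref{prop:tame}(2), centred at $\alpha$, shows that the eigenvalues are $1$ and the conjugates of $(-\xi)^{v(\delta)}$. The latter all have order $r$ or all have order $2r$, so no ratio is $-1$.
\end{proof}

The next proof uses Raynaud's theory at $\ell$, as in \cite{AD,Goo}, but keeps track of descent data.

\begin{lemma}\label{lem:unram}
If $G$ is monomial on $V$, then $\varepsilon$ is unramified at every harmless $\p\nmid\ell$. If $\ell>6r+1$, it is also unramified at every harmless $\p\mid\ell$.
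\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:monomial}, as $\ell\nmid6r$.

Let $\p\mid\ell$, put $e=6r$, and let $F$ be the completion of $\QQ_\ell^{\rm nr}$, with Galois group $I$. Over $F'=F(\ell^{1/e})$ the jacobian has good reduction. A generator of $\mathrm{Gal}(F'/F)$ induces an automorphism $\sigma$ of the special fibre. Let $Q\in\ZZ[x]$ be its characteristic polynomial, and put
\[\mathcal Y=\{y\in\tfrac1e\ZZ/\ZZ:Q(\exp(2\pi\sqrt{-1}\,y))=0\}.\]
Membership of $\mathcal Y$ depends only on the order of $y$, and no two elements of $\mathcal Y$ differ by $1/2$.

For $x\in\ZZ_{(\ell)}/\ZZ$, let $\theta_x\colon I\to\bar\FF_\ell^*$ be the character by which $I$ acts on $\ell^x$. We claim that every character in the semisimplification of $J[\ell]\otimes\bar\FF_\ell$ has the form
\begin{equation}\label{eq:raynaud}
\theta_{x+y},\qquad 0\le x\le\tfrac1{\ell-1},\quad y\in\mathcal Y.
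\end{equation}

A simple subquotient $U$ of the $I$-module $J[\ell]$ is a line over a finite field $\FF$, on which $I$ acts by a character $\psi$. Taking scheme-theoretic closures gives a finite flat model $\mathcal U$ over $\OO_{F'}$, and $Q(\sigma)$ kills its special fibre. Since $e<\ell-1$, the action of $\FF$ extends to $\mathcal U$, and $\mathcal U$ is defined by equations
\[X_j^\ell=\delta_jX_{j+1},\qquad0\le v(\delta_j)\le1;\]
see \cite[\S\S1.5, 3.3]{Ray}. Here $j$ runs cyclically over the embeddings $\chi_j\colon\FF\to\bar\FF_\ell$, and $X_j$ generates the corresponding eigenspace of the augmentation ideal.

Each eigenspace descends to $F$, so we may choose $X_j$ such that $\ell^{y_j}X_j$ is defined over $F$ for some $y_j\in\frac1e\ZZ$. Evaluating at a non-zero point $u$ gives $\chi_j\circ\psi=\theta_{x_j+y_j}$, where $x_j=v(X_j(u))$. The equations show that $0\le x_j\le1/(\ell-1)$.

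If $\delta_{j-1}$ is not a unit, then $X_j$ is non-zero in the cotangent space of the special fibre. It is an eigenvector for $\sigma$, with eigenvalue of the same order as $y_j$, so $y_j\in\mathcal Y$. If $\delta_{j-1}$ is a unit, then $y_j\equiv\ell y_{j-1}\bmod\ZZ$. Thus all $y_j$ lie in $\mathcal Y$, unless every $\delta_j$ is a unit. In that case $\mathcal U$ is \'etale, $I$ acts on $U$ through powers of $\sigma$, and \eqref{eq:raynaud} holds with $x=0$. This proves the claim.

As $\ell>n$, the monomial group has order prime to $\ell$. If $\varepsilon$ were ramified, Lemma \ref{lem:monomial} would give two characters \eqref{eq:raynaud} with $x+y-x'-y'\equiv1/2\bmod\ZZ$. Then $x-x'\in\frac1e\ZZ$ and $|x-x'|<1/e$, so $x=x'$. Hence $y-y'\equiv1/2$, a contradiction.
\end{proof}

Let $\Sigma$ be a finite set of rational primes which omits $3$ and contains every other prime up to $6r+1$. Let $K_\Sigma$ be the compositum of the quadratic extensions of $K$ unramified outside $\Sigma$. It is a finite Galois extension of $\QQ$, unramified at $3$. So infinitely many primes $p\equiv2\bmod3$ split completely in $K_\Sigma$.

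\begin{proposition}\label{prop:sign}
Suppose every prime outside $\Sigma$ is harmless. Suppose $f$ satisfies $\mathrm C(p)$ for a prime $p\notin\Sigma$ with $p\equiv2\bmod3$ which splits completely in $K_\Sigma$. Then $G$ is not monomial on $V_\lambda$ for any $\lambda\nmid6rp$.
\end{proposition}

\begin{proof}
Suppose it is. By Lemma \ref{lem:unram}, $\varepsilon$ factors through $\mathrm{Gal}(K_\Sigma/K)$. So $\varepsilon(\varphi)=1$ for a Frobenius element $\varphi$ at $\p\mid p$.

Take $\tau$ as in Lemma \ref{lem:chain}, so that $\varphi\tau\varphi^{-1}=\tau^p$ on $V$. The element $\tau^3$ has prime order $r>n$, so it stabilises each line of the decomposition. Its eigenspaces are therefore $n-2$ of the lines and the plane spanned by the other two. Since $p\equiv1\bmod r$, they are stable under $\varphi$.

Having odd order, $\tau$ stabilises the two lines in the plane. Its eigenvalues on them are $\xi^{m_3}\omega$ and $\xi^{m_3}\omega^2$, with $\omega$ of order $3$. Since $p\equiv2\bmod3$, $\varphi$ swaps these two lines. So $\varphi$ acts as a transposition, and $\varepsilon(\varphi)=-1$.
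\end{proof}

\section{The endomorphism character}\label{sec:det}

The $\OO_\ell$-linear determinant of the Galois action is called the endomorphism character in \cite{Goo}, where its infinity type is given following Fit\'e. Its image is studied there for $r=3$, and in \cite{Gar} for $\ell=r$. We need it only up to $\mu_{2r}=\langle-\zeta\rangle$, and a classical Gauss sum computation gives this for all $r$ and $\ell$.

For $\p\nmid r$ let $\chi=\chi_\p$ be the $r$-th power residue character of $\FF_\p$, let $g(\chi)$ be its Gauss sum, and put
\[\jj(\p)=\frac{g(\chi)^{n+1}}{g(\chi^{n+1})}=\sum_{x_0+\dots+x_n=1}\chi(x_0\cdots x_n)\in\OO.\]

\begin{definition}\label{def:G}
Let $\cD_\ell\le\OO_\ell^*\times\ZZ_\ell^*$ be the closed subgroup generated by $(-\zeta,1)$ and the pairs $(\jj(\p),N\p)$ for $\p\nmid r\ell$. Let $\cG_\ell$ be the group of similitudes $\sigma$ of $T_\ell$ such that $(\det\sigma,\mu(\sigma))\in\cD_\ell$ and, if $\ell=r$, $\sigma$ acts on $\bar T$ through $\Sd$.
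\end{definition}

Replacing every $\chi_\p$ by its inverse replaces $\jj(\p)$ by $\jj(\bar\p)$, and does not change $\cD_\ell$. So we may use either convention below.

The group $\cD_\ell$ has a finite description. Let $\sigma_j\in\mathrm{Gal}(K/\QQ)$ send $\zeta$ to $\zeta^j$, and put
\[\Theta=\sum_{j=1}^{r-1}\Bigl\lfloor\frac{j(n+1)}r\Bigr\rfloor\sigma_j^{-1}.\]
By Stickelberger's theorem \cite[\S6.2]{Was}, $\jj(\p)$ generates $\p^\Theta$ in one of the two conventions. Extend $\jj$ multiplicatively to ideals prime to $r$. For $x$ prime to $r$, the quotient $\jj(x\OO)/x^\Theta$ is a unit all of whose absolute values are $1$, so it lies in $\mu_{2r}$.

Hence $\cD_\ell$ is generated by $(-\zeta,1)$, the pairs $(x^\Theta,Nx)$ for $x\in\OO_\ell^*$, and the pairs $(\jj(\p),N\p)$ for any set of primes $\p\nmid r\ell$ generating the class group. By weak approximation, omitting finitely many $\p$ from Definition \ref{def:G} does not change $\cD_\ell$.

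\begin{proposition}\label{prop:det}
For every $f$ and every $\ell$ we have $G_\ell\le\cG_\ell$. Equality holds if $G_\ell$ contains $\cS_\ell$ and a reflection.
\end{proposition}

\begin{proof}
Let $\p\nmid r\ell\disc f$, and let $A=\FF_\p[x]/(f)$, with norm $N_A$ and trace $\Tr_A$. In one of the two conventions, the $L$-function
\[\sum_{h\in\FF_\p[x]\text{ monic}}\chi(N_Ah)\,u^{\deg h}\]
equals $\det(1-u\Frob_\p\mid T_\ell)$, multiplied by $1-u$ if $r\mid d$. So $\det\Frob_\p$ is, up to sign, the coefficient of $u^{d-1}$. By Euler's formula, the monic polynomials of degree $d-1$ are the $h\in A$ with $\Tr_A(h/f')=1$. Thus
\[\det\Frob_\p=\pm\chi(N_Af')\,S,\qquad S=\sum_{\Tr_Ay=1}\chi(N_Ay).\]
The Gauss sum of $\chi\circ N_A$ on $A$ is $\pm g(\chi)^d$ by the Hasse--Davenport relation. Sorting its terms by trace shows that it is also $g(\chi^d)S$ if $r\nmid d$, and $-N\p\cdot S=-g(\chi)g(\chi^{d-1})S$ if $r\mid d$. In both cases $\det\Frob_\p\in\mu_{2r}\,\jj(\p)$.

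By Chebotarev, $G_\ell\le\cG_\ell$, and $(\det,\mu)(G_\ell)$ together with $(-\zeta,1)$ generates $\cD_\ell$. A reflection maps to a generator of $\mu_{2r}\times1$. Since the kernel of $(\det,\mu)$ on $\cG_\ell$ is $\cS_\ell$, the second claim follows.
\end{proof}

\section{Galois images}

Consider the following conditions on $f$, imposed at distinct primes.
\begin{itemize}
\item[(A)] $f$ satisfies $\mathrm W$.
\item[(B)] $f$ satisfies $\mathrm E(p,k)$ for two admissible pairs. If $n\le7$, we allow instead one admissible pair $(p,k)$ together with the congruence of Lemma \ref{lem:hilbert} for $\ell=p$.
\item[(C)] $f$ satisfies $\mathrm T(p,2)$ for two primes, and $\mathrm T(p,k)$ for at least one prime for each $k\in\{4,d-1,d\}$.
\item[(D)] If $d>r$, then $f$ satisfies $\mathrm T(p,r)$ for two primes. (If $r=d-1$, one of these may also serve in (C).)

If $d\le r$, let $\Sigma$ consist of the primes up to $6r+1$ other than $3$, and the primes of the conditions $\mathrm E$ and $\mathrm T$ above. Then $f$ satisfies $\mathrm C(p)$ for two primes $p\notin\Sigma$ with $p\equiv2\bmod3$ which split completely in $K_\Sigma$.
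\end{itemize}
Suitable primes exist by Lemma \ref{lem:pairs} and the paragraph before Proposition \ref{prop:sign}. Fix them and the cofactors $h$. By the Chinese Remainder Theorem, the conditions then amount to one congruence $f\equiv f_*\bmod M$, with $f_*\in\ZZ[x]$ monic of degree $d$. Every such $f$ is squarefree, since $\mathrm T(p,d)$ makes it Eisenstein.

\begin{theorem}\label{thm:main}
Let $r$ be an odd prime, and let $f\in\OO[x]$ be monic of degree $d\ge4$ and satisfy {\rm(A)--(D)}. If $d\le r$, assume {\rm(H)}. Then $G$ contains $\prod_\ell\cS_\ell$, and $G_\ell=\cG_\ell$ for every prime $\ell$. In particular, the mod $\ell$ image is large for every $\ell\ne r$.
\end{theorem}

\begin{proof}
By (C) and Proposition \ref{prop:tame}, the Galois group of $f$ contains a $d$-cycle, a $(d-1)$-cycle and a transposition, so it is $\Sd$. Every $G_\ell$ contains a reflection, since one of the two primes with $\mathrm T(p,2)$ differs from $\ell$.

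Let $\lambda\nmid r$. By (A), (B), Proposition \ref{prop:irred} and Lemma \ref{lem:hilbert}, $V_\lambda$ is irreducible. If $d>r$ or $\ell\le3$, it is primitive by Proposition \ref{prop:prim}.

Suppose $d\le r$ and $\ell\ge5$. A prime outside $\Sigma$ either carries a condition $\mathrm C(p)$, or divides the modulus $M_1$ of Lemma \ref{lem:hilbert} and so is prime to $\disc f$, or is subject to (H). It is therefore harmless by Lemma \ref{lem:harmless}. Apply Proposition \ref{prop:sign} to a prime of (D) different from $\ell$. It shows that $G$ is not monomial on $V_\lambda$, and so $G$ is primitive by Proposition \ref{prop:prim}.

Theorem \ref{thm:product} now gives $H=\prod_\ell\cS_\ell$, and Proposition \ref{prop:det} gives $G_\ell=\cG_\ell$. Reducing modulo $\ell$ gives the last assertion.
\end{proof}

This proves Theorem \ref{thm:intro}. The next lemma shows that it produces curves for every $r$ and every $d\ge4$.

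\begin{lemma}\label{lem:sieve}
If $d\le r$, infinitely many monic $f\in\ZZ[x]$ of degree $d$ with $f\equiv f_*\bmod M$ satisfy {\rm(H)}.
\end{lemma}

\begin{proof}
Choose $f_2\in\ZZ[x]$ in the congruence class which is separable modulo each prime $p\le d$ not dividing $M$, and for which $\delta(u)=\disc(f_2+u)$ is separable. The second requirement is a non-empty Zariski open condition, so this is possible. The polynomial $\delta$ has degree $d-1<r$ and leading coefficient $\pm d^d$.

Let $M'$ be the product of the primes $p\nmid M$ that divide $d!\disc\delta$. There is a class of integers $u$ modulo $MM'$ on which $M\mid u$ and $\delta(u)$ is prime to $M'$.

For $p\nmid MM'$, the polynomial $\delta$ is separable modulo $p$. So $f_2+u$ has at least $d-1$ distinct roots modulo $p$ for every $u$, and $p^r\mid\delta(u)$ for at most $d-1$ classes of $u$ modulo $p^r$. If $|u|\le B$, $\delta(u)\ne0$ and $p^r\mid\delta(u)$, then $p\ll B^{1-1/r}$. The primes $p>z$ therefore exclude $O(Bz^{1-r}+B^{1-1/r})$ values of $u$. It follows that $f_2+u$ satisfies (H) for a positive proportion of the $u$ in our class.
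\end{proof}

\subsection{Examples}

\subsubsection{$r=29$, $\deg f=30$}

Here $K$ has class number $8$ and $r\nmid d$, so \cite{Goo} does not apply. We have $n=29$. In \S\ref{ss:W} take $(a,b)=(14,15)$, $(s,t)=(31,29)$ and $\varpi=-58$. The pairs $(3,30)$ and $(5,30)$ are admissible. The congruences \eqref{eq:example} then give (A)--(D).

So every curve $y^{29}=f(x)$ with $f$ as in \eqref{eq:example} has $\ell$-adic image $\cG_\ell$ for all $\ell$. For instance, its mod $2$ image contains $\SU_{29}(2^{14})$ and its mod $7$ image contains $\SL_{29}(7^7)^2$.

\subsubsection{$r=3$, $\deg f=12$}

This is the smallest case treated in \cite{Goo}. We have $n=10$, and we take $(a,b)=(3,7)$, $(s,t)=(16,7)$ and $\varpi=3$. Let $f$ be monic of degree $12$ with
\begin{align*}
f&\equiv(x+1)\bigl(x^{11}-\tfrac{11}4\,3^{16}x^4+11\cdot3^{23}x\bigr)&&\bmod3^{32},\\
f&\equiv(x^k+px+p)(x^{12-k}-1)&&\bmod p^2\quad\text{for }(p,k)=(5,10),(11,11),\\
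f&\equiv x^{12}-31&&\bmod31^2.
\end{align*}
Suppose also that $f\equiv(x^k-p)(x^{12-k}-1)\bmod p^2$ for
\[(p,k)=(7,2),\ (13,2),\ (17,3),\ (19,3),\ (23,4),\ (29,11).\]
Then the jacobian of $y^3=f(x)$ has $\ell$-adic image $\cG_\ell$ for every $\ell$, with no need to factor the discriminant. In this case $\cD_\ell$ is generated by $(-\zeta,1)$ and the pairs $(x^3\bar x^7,x\bar x)$ for $x\in\OO_\ell^*$.

\begin{thebibliography}{DDM21}
\bibitem[AP07]{AP} J. Achter and R. Pries, The integral monodromy of hyperelliptic and trielliptic curves, \emph{Math. Ann.} 338 (2007).
\bibitem[AD20]{AD} S. Anni and V. Dokchitser, Constructing hyperelliptic curves with surjective Galois representations, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[CM88]{CM} R. Coleman and W. McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, \emph{J. Reine Angew. Math.} 385 (1988).
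\bibitem[DDM21]{DDM} T. Dokchitser, V. Dokchitser and A. Morgan, Tate module and bad reduction, \emph{Proc. Amer. Math. Soc.} 149 (2021).
\bibitem[Gar24]{Gar} J. Garnek, The ``exponential'' torsion of superelliptic Jacobians, arXiv:2401.02377.
\bibitem[Goo20]{Goo} P. Goodman, Superelliptic curves with large Galois images, arXiv:2011.14461.
\bibitem[KL90]{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem[LM06]{LM} C. Lehr and M. Matignon, Wild monodromy and automorphisms of curves, \emph{Duke Math. J.} 135 (2006).
\bibitem[Nes26]{Nes} S. Nesterov, Mod $p$ monodromy of cyclic covers of the projective line, arXiv:2604.27391.
\bibitem[Pha65]{Pha} F. Pham, Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales, \emph{Bull. Soc. Math. France} 93 (1965).
\bibitem[PS97]{PS} B. Poonen and E. Schaefer, Explicit descent for Jacobians of cyclic covers of the projective line, \emph{J. Reine Angew. Math.} 488 (1997).
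\bibitem[Rai25]{Rai} E. Rains, The monodromy of cyclic Pryms, arXiv:2512.19597.
\bibitem[Ray74]{Ray} M. Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$, \emph{Bull. Soc. Math. France} 102 (1974).
\bibitem[Rib76]{Rib} K. Ribet, Galois action on division points of abelian varieties with real multiplications, \emph{Amer. J. Math.} 98 (1976).
\bibitem[Ser68]{Ser} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.
\bibitem[SGA7]{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Wag78]{Wag} A. Wagner, Collineation groups generated by homologies of order greater than 2, \emph{Geom. Dedicata} 7 (1978).
\bibitem[Was97]{Was} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
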